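\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{Cost}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}

\title{Simultaneous Nearest Neighbor Search and Metric Labeling on Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many tasks in image processing are instances of metric labeling on a grid. Every pixel receives a label from a large metric space, and one pays arbitrary assignment costs plus the distances between the labels of adjacent pixels. This includes the general form of Simultaneous Nearest Neighbor Search (SNN) on the compatibility graphs that motivate it. For an arbitrary metric, the best approximation factor known on grids was logarithmic, as on general graphs.

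We determine the approximability of this problem in every fixed dimension, up to $\log\log$ factors. Let $N$ be the number of pixels times the number of labels. On two-dimensional grids we give a deterministic $(1+\eps)$-approximation algorithm with running time $N^{O(1/\eps)}$, and we show that this exponent is optimal under Gap-ETH. On grids of dimension $D\ge3$ we show that, under ETH, the best factor achievable in polynomial time is $(\log N)^{1-1/(D-1)}$, up to powers of $\log\log N$. Thus the problem has an approximation scheme for images, while for volumes its threshold is about $\sqrt{\log N}$.
\end{abstract}

\section{Introduction}

The \emph{Simultaneous Nearest Neighbor Search} (SNN) problem was introduced by Indyk, Kleinberg, Mahabadi and Yuan~\cite{IKMY}. There is a set $P$ of $n$ labels, and there are $k$ queries $q_1,\dots,q_k$ that form the vertices of a compatibility graph $G$ with edge set $E$. The task is to choose labels $p_1,\dots,p_k\in P$ minimizing
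\begin{equation}\label{eq:snn}
\sum_{i=1}^k\kappa_i\,\dist_Y(p_i,q_i)+\sum_{(i,j)\in E}\lambda_{i,j}\,\dist_X(p_i,p_j).
\end{equation}
In the main applications the queries are the pixels or patches of an image, and $G$ is a 2D or 3D grid. For such graphs, \cite{IKMY} gives a constant-factor approximation when $\dist_X=\dist_Y$ and all weights equal $1$.

Often, however, the two terms of~\eqref{eq:snn} measure different things. In super-resolution, for example, the first compares low-resolution patches and the second compares high-resolution ones~\cite{FJP}. It is then natural to allow arbitrary assignment costs in the first term. The result is the pixel labeling problem of Boykov, Veksler and Zabih~\cite{BVZ}, a principal motivation for the \emph{metric labeling} problem of Kleinberg and Tardos~\cite{KT}. Metric labeling has a logarithmic approximation on every graph. To our knowledge, nothing better was known on grids for a general metric.

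The usual approach to grids and planar graphs is to cut a small fraction of the edges and solve the pieces separately~\cite{Baker}. It does not apply here. Once the two ends of an edge are labeled independently, the edge can cost arbitrarily more than it does in the optimum. The two sides of a cut must therefore agree on an approximate description of the labels along it. The question is how long that description has to be.

\subsection{Our results}

Let $N=kn$. We allow arbitrary nonnegative assignment costs, an arbitrary metric on the labels, and edge weights in $[1,\Lambda]$. The case $\Lambda=1$ is that of equal weights. The dimension $D$ is fixed, and constants may depend on it. Our main result is a polynomial-time approximation scheme in the plane.

\begin{theorem}\label{thm:2d}
For every $\eps\in(0,1)$, metric labeling on two-dimensional grids has a deterministic $(1+\eps)$-approximation algorithm with running time $N^{O(\Lambda/\eps)}$.
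\end{theorem}

The same algorithm beats the logarithmic factor in every dimension.

\begin{theorem}\label{thm:high}
Let $D\ge3$ and $1\le b\le N$. Metric labeling on $D$-dimensional grids can be approximated deterministically in time $N^{O(b)}$ within a factor
\[
1+O\Big(\Lambda\,\log^2(b\log N)\cdot\big((\log N)^{D-2}/b\big)^{1/(D-1)}\Big).
\]
\end{theorem}

For constant $\Lambda$ and $b=1$ the factor is $O((\log N)^{1-1/(D-1)}(\log\log N)^2)$. A polylogarithmic $b$ gives a quasi-polynomial-time approximation scheme. We complement both theorems by a lower bound with the same dependence on $N$, $b$ and $D$.

\begin{theorem}\label{thm:lower}
Fix $D\ge2$ and consider instances of~\eqref{eq:snn} on $D$-dimensional grids with all weights equal to $1$.
\begin{enumerate}
\item Under Gap-ETH there is $c>0$ such that, for every fixed $b\ge1$, no algorithm with running time $O(N^b)$ achieves the factor $1+c\,((\log N)^{D-2}/b)^{1/(D-1)}$.
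\item Under ETH there is $C$ such that no polynomial-time algorithm achieves the factor $1+(\log N)^{1-1/(D-1)}/(\log\log N)^C$.
\end{enumerate}
\end{theorem}

So for $\Lambda=1$ the exponent $1/\eps$ in Theorem~\ref{thm:2d} is optimal. For $D\ge3$ the polynomial-time threshold is $(\log N)^{1-1/(D-1)}$ up to powers of $\log\log N$.

The algorithms above read the whole label set. In Section~\ref{sec:ds} we combine Theorem~\ref{thm:2d} with a pruning step for the setting of the denoising experiments in~\cite{IKMY}, where the labels lie in a Euclidean space of fixed dimension. This gives a $(1+\eps)$-approximate data structure whose query time is polynomial in $k$ and logarithmic in $n$.

Our running times are too large for practical use. We also leave open whether there is a polynomial-time approximation scheme for unbounded weight ratios, or for general planar graphs.

\subsection{Our techniques}

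We use dynamic programming over a randomly shifted dissection, as in Arora's scheme for Euclidean TSP~\cite{Arora}. For each wall of the dissection, the program guesses a \emph{sketch} of the labels along it. In the plane, recording the labels at $t$ evenly spaced points loses about a $1/t$ fraction of the cost at each of the $\log k$ levels. We therefore need $t\approx\log k$ points, and storing their labels would take time $n^{\Omega(\log k)}$.

The main step is to compress these labels to $O(\log N)$ bits in total. A label can be located by successive refinement, one distance scale at a time. The bits needed at one scale are the logarithm of a ratio of ball sizes, and these sum to $O(\log N)$ over all scales. This is the telescoping sum of~\cite{FHRT,FRT}, used here to bound a description length. Encodings by relative location in a hierarchy of nets also appear in work on metric compression~\cite{IW}. Nearby points of a wall share their coarse bits, and their fine bits are not worth storing. When the labels vary smoothly, different levels of the dissection use different scales, so an average level needs few bits per point.

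In general the relevant scale changes along a wall, and a sharp boundary looks the same at every level. One rule handles both difficulties. Every point of a wall receives an equal share of the bit budget. Points with similar labels split the cost of their common bits, and a point stops refining its label when its share is spent. We show that the errors of all levels together are an $O(\eps)$ fraction of the cost. Adapting the description of a wall to the solution is in the spirit of sparsity-sensitive patching for TSP~\cite{KNW}.

In dimension $D$ a wall with $t$ points per side has $t^{D-1}$ points, so only $t\approx(\log N)^{1/(D-1)}$ is affordable. This explains the factor in Theorem~\ref{thm:high}. For the lower bound we wire a 3SAT formula into a small grid, as is common in geometric hardness proofs~\cite{MS}, and superimpose copies of it at $\Theta(\log N)$ scales. In the satisfiable case all scales share one unit of cost per edge. Otherwise their penalties add up, as they do in the lower bound for low-stretch spanning trees of grids~\cite{AKPW}.

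\section{Definitions and Preliminaries}

\begin{definition}
An instance of \emph{metric labeling on a $D$-dimensional grid} consists of the grid graph on $[k_1]\times\dots\times[k_D]$, which has $k\ge2$ vertices, a metric space $(P,\dist)$ of $n$ labels, assignment costs $c(v,a)\ge0$, and edge weights $\lambda_e\in[1,\Lambda]$. The goal is to find a labeling $f$ of the vertices that minimizes
\[
\cost(f)=\sum_v c(v,f(v))+\sum_{uv\in E}\lambda_{uv}\,\dist(f(u),f(v)).
\]
\end{definition}

Objective~\eqref{eq:snn} is the case $c(q_i,p)=\kappa_i\dist_Y(p,q_i)$ and $\dist=\dist_X$. Logarithms are in base $2$, arithmetic operations have unit cost, and $B(a,r)$ is the set of labels within distance $r$ of $a$. Throughout, $d=D-1$.

\begin{definition}
A \emph{layer} is the $d$-dimensional box obtained by fixing one coordinate of the grid. The \emph{variation} $\var(\phi)$ of a labeling $\phi$ of a box is the sum of $\dist(\phi(x),\phi(y))$ over the edges $xy$ of the box.
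\end{definition}

Let $2^L$ be the least power of two that is at least $\max_l k_l$. For a \emph{shift} $z\in\{0,\dots,2^L-1\}$, translate the grid by $(z,\dots,z)$. It then lies in the cube $[2^{L+1}]^D$. Split this cube into $2^D$ equal children, and continue recursively down to single points.

\begin{definition}
A \emph{wall} of \emph{scale} $s$ is the set of grid edges that join two adjacent children, of side $s$, of the same cube.
\end{definition}

Every edge lies in exactly one wall. The edges leaving a cube through one of its $2D$ sides all lie in the same wall. We identify an edge with its lower endpoint, so that a wall is a box inside a layer. Consider the edges between the translated coordinates $y$ and $y+1$ in some direction. Their walls all have the same scale $s$, the largest power of two dividing $y$, and they tile the layer by cubes of side $s$, cut off at its boundary. For a uniformly random shift, a given layer has scale $s$ with probability at most $1/s$.

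\subsection{Metric Labeling Problem}

On general graphs, metric labeling has an $O(\log n)$-approximation~\cite{KT,FRT} and an $O(\log k)$-approximation~\cite{Archer}. Constant factors are known for special metrics, such as the uniform metric~\cite{BVZ,KT} and the truncated linear metric~\cite{GT,CKNZ}. The case $\dist_X=\dist_Y$ of~\eqref{eq:snn} is closely related to $0$-extension~\cite{IKMY}, which has a constant-factor approximation on planar graphs~\cite{CKR}. Approximation schemes are known for planar multiway cut~\cite{BHKM} and for a maximization version of the planar labeling problem~\cite{FLM}. Neither gives a guarantee for the problem studied here.

On the negative side, Chuzhoy and Naor~\cite{CN} proved hardness within $(\log N)^{1/2-\eps}$, unless NP has quasi-polynomial-time algorithms. The Unique Games Conjecture implies hardness within $\Omega(\log n)$~\cite{KKMR,MNRS}. Chen and Zhu~\cite{CZ} recently derived from it an almost logarithmic bound for $0$-extension. These reductions do not produce grids.

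\section{Sketched Dissection Algorithm}

In this section we prove Theorems~\ref{thm:2d} and~\ref{thm:high}. Fix a parameter $1\le b\le N$. Each wall $W$ will have a family $\cS(W)$ of maps $W\to P$, called \emph{sketches}. A choice of one sketch per wall gives a label $g(e)$ for every edge $e$. Define
\[
F(g)=\sum_v\min_{a\in P}\Big(c(v,a)+\sum_{e\ni v}\lambda_e\,\dist(a,g(e))\Big).
\]
By the triangle inequality, the labeling that attains these minima has cost at most $F(g)$.

\begin{algorithm}[h]
\caption{Sketched Dissection}\label{alg:main}
\begin{algorithmic}[1]
\FOR{every shift $z$}
\STATE Build the dissection and list $\cS(W)$ for every wall $W$.
\STATE Choose one sketch per wall so as to minimize $F(g)$, by dynamic programming.
\ENDFOR
\STATE For the best $g$ found, give every vertex a label attaining its minimum in $F(g)$.
\end{algorithmic}
\end{algorithm}

The dynamic program has an entry for each cube that meets the grid and each choice of sketches for the at most $2D$ walls on its sides. The entry is the least possible sum of the terms of $F$ that belong to vertices in the cube. We compute it from the entries of the children by trying all sketches for the at most $D2^{D-1}$ walls between them. The running time is therefore polynomial in $N$ and $\max_W|\cS(W)|$.

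The analysis rests on the following lemma.

\begin{lemma}\label{lem:sketch}
There are families $\cS(W)$, which can be listed in time $N^{O(b)}$, with the following property. Let $\phi$ be any labeling of a layer. For each $s\in\{1,2,4,\dots,2^L\}$, let $\cW_s$ be any tiling of the layer by cubes of side $s$, cut off at its boundary. Then
\begin{equation}\label{eq:sketch}
\sum_s\frac1s\sum_{W\in\cW_s}\ \min_{g\in\cS(W)}\ \sum_{x\in W}\dist(\phi(x),g(x))\ \le\ \theta\cdot\var(\phi),
\end{equation}
where $\theta=O(1/b)$ if $d=1$, and $\theta=O\big(\log^2(b\log N)\,((\log N)^{d-1}/b)^{1/d}\big)$ if $d\ge2$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:2d} and~\ref{thm:high}]
Let $f^*$ be optimal. On each wall, choose the sketch that best approximates $f^*$ on the lower endpoints. An edge $e=uv$ with lower endpoint $u$ satisfies
\[
\dist(f^*(u),g(e))+\dist(g(e),f^*(v))\le\dist(f^*(u),f^*(v))+2\,\dist(f^*(u),g(e)).
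\]
Hence $F(g)\le\cost(f^*)+2\Lambda\sum_{e}\dist(f^*(u),g(e))$.

Take a uniformly random shift. A layer has scale $s$ with probability at most $1/s$. Apply Lemma~\ref{lem:sketch} to $f^*$ on each layer, with the worst tiling for each $s$. Every edge lies inside $d$ layers, so the expectation of the last sum is at most $\theta d\,\var(f^*)\le\theta d\,\cost(f^*)$. Some shift therefore gives the factor $1+2d\Lambda\theta$.

This is Theorem~\ref{thm:high}. For Theorem~\ref{thm:2d}, take $b=\Theta(\Lambda/\eps)$. If this exceeds $N$, exhaustive search is fast enough.
\end{proof}

Section~\ref{sec:encode} defines the sketches and reduces Lemma~\ref{lem:sketch} to a single estimate. That estimate is proved for $d=1$ in Section~\ref{sec:2d} and for $d\ge2$ in Section~\ref{sec:high}.

\subsection{Encoding the labels on a wall}\label{sec:encode}

Set
\[
J=\lceil\log(bk)\rceil,\qquad H=J+5\log n,\qquad M=\lceil 8\cdot6^d\,bH\rceil .
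\]
Thus $H=\Theta(\log N)$ and $M=\Theta(b\log N)$. If $d=1$, let $R=2$ and $t=M$. If $d\ge2$, let $R=\lceil4\log M\rceil+9$ and $t=\lfloor(M/\log M)^{1/d}\rfloor$.

\paragraph{Scales and nets.} Given $\Delta>0$, put $\delta_i=\Delta R^{-i}$. For $1\le i\le J$, build a net $Y_i\subseteq P$ as follows. Scan the labels in order of nonincreasing $|B(a,\delta_i)|$, and keep a label if its $\delta_i$-ball is disjoint from those of the labels already kept. Then every label $a$ has some $q\in Y_i$ with
\begin{equation}\label{eq:net}
\dist(a,q)\le2\delta_i\qquad\text{and}\qquad|B(q,\delta_i)|\ge|B(a,\delta_i)|.
\end{equation}
Define
\[
h_i(a)=1+\log\frac{|B(a,12\delta_{i-1})|}{|B(a,\delta_i)|}\ \ge\ 1 .
\]
Since $12\delta_{i-1}\le\delta_{i-5}$, the logarithms telescope, and every label $a$ satisfies
\begin{equation}\label{eq:tele}
\sum_{i=1}^Jh_i(a)\le H .
\end{equation}

\paragraph{Sketches.} Cut a wall $W$ of scale $s$ into at most $t^d$ \emph{blocks}, each a box with sides at most $\lceil s/t\rceil$. Number the blocks, from left to right if $d=1$. A \emph{program} starts with two labels $p_0,p_0'$, which set $\Delta=\dist(p_0,p_0')$. It has a stack that initially holds $p_0$, a counter that is initially $0$, and three kinds of instruction.
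\begin{itemize}
\item \textsc{Push}$(r)$. If the stack holds $i$ labels and its top is $p$, push the $r$-th point of $Y_i\cap B(p,6\delta_{i-1})$, in the order of the scan.
\item \textsc{Pop}. Remove the top of the stack.
\item \textsc{Paint}$(r)$. Add the integer $r$ to the counter. Give the label on top of the stack to all points of the block with that number.
\end{itemize}
An instruction with argument $r$ is written in $O(\log(2+|r|))$ bits, and \textsc{Pop} in $O(1)$ bits. Let $\cS(W)$ be the set of maps produced by valid programs that paint every block and whose instructions take at most $C_0M$ bits, for a large enough constant $C_0$. There are $n^22^{O(M)}=N^{O(b)}$ such programs.

\paragraph{The budget rule.} Fix a labeling $\phi$ of a layer. Let $p_0,p_0'$ be two of its labels at maximum distance, so that $\Delta\le\var(\phi)$. If $\Delta=0$ the constant sketches are exact, so assume $\Delta>0$.

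For a wall $W$ of scale $s$, let $Z$ be the set of points of the layer within $\ell_\infty$ distance $s$ of $W$. A \emph{hierarchy} for $W$ is a sequence of partitions $\cP_0=\{Z\},\cP_1,\dots,\cP_J$ of $Z$, each refining the previous one, such that the labels in each part of $\cP_i$ have diameter at most $\delta_i$. We view the parts as the nodes of a tree, and write $A_i(x)$ for the part of $\cP_i$ that contains $x$. For $A\in\cP_i$ with $i\ge1$, let
\[
h(A)=\min\{h_i(a):\ \dist(a,\phi(y))\le2\delta_i\text{ for all }y\in A\}.
\]
By the diameter bound,
\begin{equation}\label{eq:robust}
h(A_i(x))\le h_i(a)\qquad\text{whenever }\dist(a,\phi(x))\le\delta_i .
\end{equation}
Call level $i$ \emph{affordable} at $x$ if
\[
\sum_{j=1}^i\frac{h(A_j(x))}{|A_j(x)|}\le\frac M{|Z|},
\]
and let $i(x)\in\{0,\dots,J\}$ be the last affordable level.

\begin{lemma}\label{lem:encode}
Fix a hierarchy for $W$. If $d=1$, assume that its parts are intervals. Then some $g\in\cS(W)$ satisfies
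\[
\sum_{x\in W}\dist(\phi(x),g(x))\le4\sum_{x\in W}\delta_{i(x)}+\frac st\,\var(\phi|_W).
\]
\end{lemma}

\begin{proof}
Keep a part of $\cP_i$ if level $i$ is affordable at its points. The kept parts form a subtree that contains the root. Spreading the number $h(A)$ evenly over the points of $A$ gives
\begin{equation}\label{eq:budget}
\sum_{A\text{ kept, not the root}}h(A)=\sum_{y\in Z}\ \sum_{j=1}^{i(y)}\frac{h(A_j(y))}{|A_j(y)|}\le M .
\end{equation}

We give each kept part $A\in\cP_i$ a label that is within $4\delta_i$ of all labels in $A$. The root gets $p_0$. Suppose the parent of $A$ has label $p$. Let $a$ attain the minimum in $h(A)$, and give $A$ the point $q\in Y_i$ from~\eqref{eq:net}. Then $q$ is within $4\delta_i$ of all labels in $A$. Also,
\[
\dist(p,q)\le4\delta_{i-1}+4\delta_i\le6\delta_{i-1},\qquad\dist(p,a)\le4\delta_{i-1}+2\delta_i\le5\delta_{i-1}.
\]
Let $r$ be the rank of $q$ in $Y_i\cap B(p,6\delta_{i-1})$. The first $r$ points of this list have disjoint $\delta_i$-balls. These balls lie in $B(a,12\delta_{i-1})$, and each has size at least $|B(a,\delta_i)|$. Hence $\log r\le h(A)$. By~\eqref{eq:budget}, a depth-first traversal of the kept subtree by \textsc{Push} and \textsc{Pop} takes $O(M)$ bits.

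Choose a representative $x^*$ in each block, and paint the block with the label of $A_{i(x^*)}(x^*)$ during the traversal. If $d\ge2$, this takes $O(t^d\log M)=O(M)$ bits. If $d=1$, the parts are intervals, so the traversal can paint the blocks from left to right. Every argument of \textsc{Paint} is then $1$, and painting takes $O(t)=O(M)$ bits. In both cases we obtain a sketch in $\cS(W)$.

The error at a point $x$ of a block $K$ is at most $\dist(\phi(x),\phi(x^*))+4\delta_{i(x^*)}$. Let $x^*$ be uniform in $K$. The second term then contributes $4\sum_{x\in K}\delta_{i(x)}$ in expectation. The first term vanishes if $s\le t$, since $K$ is a single point. Otherwise, join $x$ to $x^*$ by changing the coordinates in order. Each edge of $K$ is used by at most $|K|\lceil s/t\rceil/2\le|K|s/t$ ordered pairs, so the first term contributes at most $(s/t)\var(\phi|_K)$ in expectation. Some choice of representatives is no worse than the expectation.
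\end{proof}

Suppose that we have chosen a hierarchy for every wall of every $\cW_s$. Write $i_s(x)$ for the value of $i(x)$ in the wall of $\cW_s$ that contains $x$, and put
\[
\cE=\sum_s\frac1s\sum_{x:\ i_s(x)<J}\delta_{i_s(x)} .
\]
We have $k\delta_J\le\Delta/b\le\var(\phi)/b$, and there are $L+1=O(H)$ values of $s$. So Lemma~\ref{lem:encode} bounds the left side of~\eqref{eq:sketch} by
\begin{equation}\label{eq:reduce}
4\cE+O\Big(\frac1b+\frac Ht\Big)\var(\phi).
\end{equation}
It remains to choose hierarchies for which $\cE$ is small.

\paragraph{Pieces.} Fix positive numbers $\rho_1,\dots,\rho_J$. On each axis-parallel line of the layer, let $V(x)$ be the variation of $\phi$ from the start of the line up to $x$. The \emph{pieces} of level $j$ are the intervals on which $\lfloor V/\rho_j\rfloor$ is constant. The labels in such a piece have diameter less than $\rho_j$. A piece is \emph{proper} if it is not the whole line. Let $\cI_j$ be the set of proper pieces of level $j$ on all lines. For a piece $I$ of level $j$ with first point $y$, let
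\[
w_j(I)=\min\{h_j(a):\ \dist(a,\phi(y))\le\rho_j\}.
\]

\begin{lemma}\label{lem:pieces}
$\displaystyle\sum_{j=1}^J\rho_j\sum_{I\in\cI_j}w_j(I)\le3H\,\var(\phi)$.
\end{lemma}

\begin{proof}
Fix $j$ and a line with at least two pieces. Let the edge $(x,x+1)$ occupy the real interval $[V(x),V(x+1)]$, whose length is $\ell_x=\dist(\phi(x),\phi(x+1))$.

A piece other than the first has a first point $y$ with $V(y)\ge\rho_j$. Assign to it the window $[V(y)-\rho_j,V(y)]$. If an edge $(x,x+1)$ overlaps this window in positive length, then $\phi(x+1)$ is within $\rho_j$ of $\phi(y)$, so $h_j(\phi(x+1))\ge w_j(I)$. Every real number lies in at most two such windows. Assign to the first piece the window $[0,\rho_j]$, for which the same argument works with $\phi(x)$ in place of $\phi(x+1)$. Each window has length $\rho_j$ and is covered by edges. Therefore
\[
\rho_j\sum_Iw_j(I)\le\sum_x\ell_x\big(h_j(\phi(x))+2h_j(\phi(x+1))\big).
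\]
Sum over all lines and all $j$, and apply~\eqref{eq:tele}.
\end{proof}

\subsection{Two-dimensional grids}\label{sec:2d}

Here $d=1$, the layer is a single line, and $R=2$. Take $\rho_j=\delta_j/2$, so that the pieces of successive levels are nested. For $j\ge1$, let $\cP_j$ consist of the nonempty intersections of $Z$ with the pieces of level $j$. This is a hierarchy of intervals.

\begin{lemma}\label{lem:2d}
For these hierarchies, $\cE\le288\,(H/M)\,\var(\phi)$.
\end{lemma}

\begin{proof}
Let $I_j(x)$ be the piece of level $j$ that contains $x$, and define
\[
u_i(x)=\sum_{j\le i:\ I_j(x)\text{ proper}}\frac{w_j(I_j(x))}{|I_j(x)|}.
\]
This quantity does not depend on $s$.

Let $x$ lie in a wall of scale $s$, so that $|Z|\le3s$. For each $j$, one of three cases holds: $I_j(x)$ is the whole line and $A_j(x)=Z$; or $I_j(x)$ leaves $Z$ and $|A_j(x)|\ge s\ge|Z|/3$; or $I_j(x)$ is proper and equals $A_j(x)$. By~\eqref{eq:robust}, $h(A_j(x))$ is at most both $h_j(\phi(x))$ and $w_j(I_j(x))$. Using~\eqref{eq:tele} we get
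\[
\sum_{j=1}^i\frac{h(A_j(x))}{|A_j(x)|}\le\frac{3H}{|Z|}+u_i(x).
\]
Since $M\ge6H$, level $i$ can be unaffordable at $x$ only if $u_i(x)>M/(2|Z|)\ge M/(6s)$. The powers of two $s$ that satisfy this inequality have $\sum1/s\le12u_i(x)/M$. Hence
\[
\cE\le\frac{12}M\sum_x\sum_{i=1}^J\delta_{i-1}u_i(x)
=\frac{12}M\sum_{j=1}^J\Big(\sum_{i\ge j}\delta_{i-1}\Big)\sum_{I\in\cI_j}w_j(I)
\le\frac{96}M\sum_{j=1}^J\rho_j\sum_{I\in\cI_j}w_j(I).
\]
Lemma~\ref{lem:pieces} completes the proof.
\end{proof}

Since $t=M\ge bH$, the bound~\eqref{eq:reduce} is $O(1/b)\var(\phi)$. This proves Lemma~\ref{lem:sketch} for $d=1$, and hence Theorem~\ref{thm:2d}.

\subsection{Higher dimensions}\label{sec:high}

For $d\ge2$, the pieces in different directions do not form a hierarchy. We instead cluster the points by their labels, and use the pieces to show that the clusters are large. Fix a wall of scale $s$, and for $x\in Z$ let
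\[
m_j(x)=|\{y\in Z:\ \dist(\phi(x),\phi(y))\le\delta_{j+1}\}|.
\]
The clustering is a form of region growing~\cite{AP}.

\begin{lemma}\label{lem:cluster}
There is a hierarchy such that $|A_j(x)|\ge m_j(x)/2$ whenever $1\le j\le J$ and $m_j(x)\ge|Z|/M$.
\end{lemma}

\begin{proof}
Let $\cP_{J+1}$ be the partition into single points. We build $\cP_j$ from $\cP_{j+1}$ for $j=J,\dots,1$. Call two parts of $\cP_{j+1}$ adjacent if they contain labels within distance $\delta_{j+1}$ of each other. Let $\Gamma(A)$ be the union of $A$ and the parts adjacent to it. Then $|\Gamma(A)|\ge m_j(x)$ for all $x\in A$.

Call $A$ \emph{large} if $|\Gamma(A)|\ge|Z|/M$. Call it \emph{stable} if it is large and $|\Gamma(A')|\le2|\Gamma(A)|$ for all adjacent $A'$. Scan the stable parts in order of nonincreasing $|\Gamma(A)|$. Make $A$ a \emph{center} if $\Gamma(A)$ is disjoint from the sets $\Gamma$ of all earlier centers. Each center $A$ starts a cluster that contains $\Gamma(A)$. By stability, the points of $\Gamma(A)$ satisfy the claimed bound.

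Now let $A$ be a large part that is not yet in a cluster. Starting at $A$, move to an adjacent part whose set $\Gamma$ is more than twice as large, for as long as this is possible. After at most $\log M$ moves we reach a stable part $A'$ with $|\Gamma(A')|\ge|\Gamma(A)|$. The set $\Gamma(A')$ meets $\Gamma(A'')$ for some center $A''$ with $|\Gamma(A'')|\ge|\Gamma(A')|$. Add $A$ to the cluster of $A''$. Its points then satisfy the claimed bound as well.

Let $\cP_j$ consist of the clusters and the remaining parts. Each part in a cluster is within $\log M+2$ adjacency steps of its center. So the labels of a cluster have diameter at most $(4\log M+9)\delta_{j+1}\le\delta_j$.
\end{proof}

Take $\rho_j=\delta_{j+1}/d$. For given $s$ and $j$, cut each piece of level $j$ that has more than $s$ points into intervals with between $s/2$ and $s$ points. Call these intervals, and the uncut pieces, \emph{segments}. The \emph{walk} from $x$ is the random sequence $x_0=x,x_1,\dots,x_d$, where $x_l$ is uniform in the segment of direction $l$ that contains $x_{l-1}$. We say that the walk \emph{uses} the $d$ pieces that contain these segments. Each step preserves the uniform measure on the layer. Hence every piece $I$ satisfies
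\begin{equation}\label{eq:stationary}
\sum_x\Pr[\text{the walk from }x\text{ uses }I]=|I| .
\end{equation}
The next lemma is a counting argument of Loomis--Whitney type~\cite{LW}.

\begin{lemma}\label{lem:walk}
Let $x$ lie in a wall of scale $s$, and let $0<\gamma\le1/2$. If $m_j(x)<\frac12(\gamma/3)^d|Z|$, then with probability more than $1/2$ the walk from $x$ uses a proper piece with fewer than $\gamma s$ points. Moreover, every piece $I$ that the walk can use satisfies $h(A_j(x))\le w_j(I)$.
\end{lemma}

\begin{proof}
Let $s_l$ be the minimum of $s$ and the side length of the layer in direction $l$. Then $|Z|\le3^d\prod_ls_l$. The endpoint $x_d$ lies in $Z$, and its label is within $d\rho_j=\delta_{j+1}$ of $\phi(x)$. So there are at most $m_j(x)$ possible endpoints, and each of them determines the whole walk.

Suppose a walk uses no proper piece with fewer than $\gamma s$ points. Then its $l$-th segment has at least $\gamma s_l$ points, so its probability is at most $1/\prod_l(\gamma s_l)\le(3/\gamma)^d/|Z|$. The total probability of such walks is therefore less than $1/2$.

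If the walk uses $I$, then the label of the first point of $I$ is within $d\rho_j$ of $\phi(x)$. Since $(d+1)\rho_j\le\delta_j$, the last claim follows from~\eqref{eq:robust}.
\end{proof}

\begin{lemma}\label{lem:high}
For the hierarchies of Lemma~\ref{lem:cluster}, $\cE=O(R^2H/M^{1/d})\,\var(\phi)$.
\end{lemma}

\begin{proof}
Suppose that level $i$ is unaffordable at a point $x$ of a wall of scale $s$. Write $A_j=A_j(x)$. By~\eqref{eq:tele} and~\eqref{eq:robust}, the numbers
\[
\beta_j=2^{j-i-2}+\frac{h(A_j)}{2H},\qquad1\le j\le i,
\]
sum to at most $1$. So some $j\le i$ has $h(A_j)/|A_j|>\beta_jM/|Z|$. For this $j$,
\[
|A_j|<\frac{\xi|Z|}M,\qquad\text{where }\xi=\min\{2^{i-j+2}h(A_j),\,2H\}\ge1 .
\]
Lemma~\ref{lem:cluster} now gives $m_j(x)<2\xi|Z|/M$. Apply Lemma~\ref{lem:walk} with $\gamma=3(4\xi/M)^{1/d}$, which is at most $1/2$ because $M\ge8\cdot6^dH$. With probability more than $1/2$, the level-$j$ walk from $x$ uses a piece $I\in\cI_j$ with
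\[
|I|<\gamma s\le\gamma_{ij}(I)\,s,\qquad\text{where }\gamma_{ij}(I)=48\cdot2^{i-j}\,w_j(I)\,M^{-1/d}.
\]
Here we used $\xi^{1/d}\le\xi$ and $h(A_j)\le w_j(I)$.

By~\eqref{eq:stationary}, the number of points of the layer at which level $i$ is unaffordable for scale $s$ is thus at most
\[
2\sum_{j\le i}\ \sum_{I\in\cI_j:\ s>|I|/\gamma_{ij}(I)}|I| .
\]
The powers of two $s>|I|/\gamma_{ij}(I)$ have $\sum1/s\le2\gamma_{ij}(I)/|I|$. Since $R\ge4$, it follows that
\[
\cE\le4\sum_{j=1}^J\sum_{I\in\cI_j}\sum_{i\ge j}\delta_{i-1}\gamma_{ij}(I)
\le384\,M^{-1/d}\sum_{j=1}^J\delta_{j-1}\sum_{I\in\cI_j}w_j(I).
\]
Finally, $\delta_{j-1}=dR^2\rho_j$, and Lemma~\ref{lem:pieces} applies.
\end{proof}

The terms $1/b$ and $H/t$ in~\eqref{eq:reduce} are also $O(R^2H/M^{1/d})$. As $R=O(\log(b\log N))$, $H=\Theta(\log N)$ and $M=\Theta(b\log N)$, this proves Lemma~\ref{lem:sketch} for $d\ge2$, and hence Theorem~\ref{thm:high}.

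\section{Lower bound}

In this section we prove Theorem~\ref{thm:lower}. The source problem is \emph{gap 3SAT}. Given a 3CNF formula with $\nu$ clauses, one must distinguish the case that it is satisfiable from the case that every assignment falsifies at least $\gamma_0\nu$ clauses. Here $\gamma_0>0$ is a constant. By a reduction of linear size~\cite{PY}, we may assume that each variable occurs $O(1)$ times.

Gap-ETH~\cite{Dinur16,MR} states that, for some $\gamma_0,\alpha>0$, this problem cannot be solved in time $O(2^{\alpha\nu})$. ETH, together with the sparsification lemma~\cite{IPZ} and the quasi-linear PCP theorem~\cite{Dinur07}, implies that for some $\gamma_0,C_1>0$ it cannot be solved in time $O(2^{\nu/\log^{C_1}\nu})$.

We first move the formula onto a grid.

\begin{lemma}\label{lem:wire}
In polynomial time one can turn a gap 3SAT instance into a constraint system on the cells of $[t]^D$, with $t=\Theta(\nu^{1/d})$. Each cell has $O(1)$ possible values, and constraints join adjacent cells. If the formula is satisfiable, so is the system. In the other case, every assignment violates at least $\gamma t^d$ constraints, for a constant $\gamma\in(0,1]$.
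\end{lemma}

\begin{proof}
Place the variables and clauses at distinct cells of the bottom face $[t]^d\times\{1\}$. We join each clause to each of its variables by a walk in the grid, called a wire, so that every cell is visited by $O(1)$ wires.

The pairs to be joined split into $O(1)$ matchings, and each matching extends to a permutation of $[t]^d$. Every permutation of $[t]^d$ is a product of $2d-1$ permutations that each change only one coordinate. This is the standard offline routing of meshes~\cite{AB}, and it follows by induction from K\H{o}nig's edge coloring theorem. To route one such factor, take a point whose changing coordinate has value $a$. Send it up to height $a$, across to its new position, and down again. At most three of these routes visit any cell, which gives the required wires.

The value of a cell consists of one bit for each wire that visits it. At the cell of a variable, the bits of its own wires must be equal. At the cell of a clause, the bits of its own wires must satisfy the clause. The constraint between two adjacent cells is that they agree on the wires that visit both.

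A satisfying assignment of the formula satisfies this system. Conversely, given values for the cells, read an assignment from the variable cells. Each clause that it falsifies has a wire on which two consecutive cells disagree. Each pair of cells is responsible for $O(1)$ wires, so $\Omega(\nu)=\Omega(t^d)$ constraints are violated.
\end{proof}

\begin{lemma}\label{lem:stack}
Let $J\ge1$. In time $2^{O(J)}t^{O(1)}$, given the system of Lemma~\ref{lem:wire}, one can either certify that the formula is unsatisfiable or build an instance of~\eqref{eq:snn} with the following properties. Its graph is a $D$-dimensional grid, its weights are $1$, and $2^J\le N\le2^{O(J)}t^{2D}$. If the formula is satisfiable, the optimum is $k+|E|$. In the other case it is at least $k+|E|+\gamma kJ/(2t)$.
\end{lemma}

\begin{proof}
The grid is $[t2^J]^D$, and we call its vertices pixels. For each $j\in[J]$, tile it by \emph{cells of level $j$}, which are cubes of side $2^j$. Group these cells into $2^{(J-j)D}$ disjoint copies of the constraint system. For a cell $u$ of level $j$, define the $1$-Lipschitz function
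\[
\varphi_u(x)=\max\Big\{0,\ 2^{j+1}-\min_{y\in u}\|x-y\|_\infty\Big\}.
\]
At each pixel $x$, at most $5^D$ cells of each level have $\varphi_u(x)>0$. We call them \emph{active} at $x$.

A label is a pair $(x,\sigma)$. Here $x$ is a pixel, called the position of the label, and $\sigma$ assigns values to the cells active at $x$ so that all constraints among them hold. If some pixel has no such $\sigma$, the formula is unsatisfiable and we stop. Otherwise there are between $k$ and $2^{O(J)}k$ labels. Let $\dist_X$ be the $\ell_\infty$ distance between the vectors
\[
\Big(x,\ \big(\varphi_u(x)\cdot\mathbf1[\sigma_u=a]\big)_{u,a}\Big),
\]
where $u$ ranges over all cells and $a$ over their values, and the entries of inactive cells are $0$.

Each pixel $x$ has a query with position $x$. Among labels and queries, let $\dist_Y$ be $1$ for distinct points with the same position, and $(D+1+J)k$ for points with different positions. This is a metric. A solution that gives some query a label with the wrong position already costs more than the claimed bounds, because $|E|\le Dk$. So consider only solutions with correct positions. In these, the first term of~\eqref{eq:snn} is $k$, and every edge costs at least $1$.

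\medskip\noindent\textbf{Satisfiable case.} Use one satisfying assignment in every copy at every level. The functions $\varphi_u$ are $1$-Lipschitz, so every edge costs exactly $1$.

\medskip\noindent\textbf{Unsatisfiable case.} Fix a level $j$, a copy of the system at that level, and one of the $2^{jD}$ offsets inside a cell. Let $x_u$ be the pixel of the cell $u$ with this offset. Give $u$ the value that it has in the label of $x_u$. This assignment violates at least $\gamma t^d$ constraints.

Let the constraint between $u$ and $v$ be one of them. Both cells are active at $x_u$, and their values in the label of $x_u$ satisfy the constraint. So the value of $v$ differs between the labels of $x_u$ and $x_v$. On the straight path from $x_u$ to $x_v$ we have $\varphi_v\ge2^j$. Some edge of this path changes the value of $v$, and it therefore costs at least $2^j$.

There are $k/t^D$ choices of a copy and an offset. Each grid edge lies on at most $2^j$ of the resulting paths. So at least $\gamma k/(t2^j)$ edges cost at least $2^j$. This holds for every $j\in[J]$, and hence the edges cost at least
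\[
|E|+\sum_{j=1}^J(2^j-2^{j-1})\,\frac{\gamma k}{t2^j}=|E|+\frac{\gamma kJ}{2t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $k+|E|\le(D+1)k$, the two cases of Lemma~\ref{lem:stack} differ by a factor $1+\Omega(J/t)$. Both choices of $J$ below satisfy $\log t=o(J)$, so $\log N=\Theta(J)$.

For the first part, take $J=\lfloor\alpha\nu/(C_2b)\rfloor$, where $C_2$ is a large constant depending only on $D$. The reduction followed by an $O(N^b)$-time algorithm then runs in time $O(2^{\alpha\nu})$. Since $t=O((bJ)^{1/d})$, we have
\[
J/t=\Omega\big(((\log N)^{d-1}/b)^{1/d}\big),
\]
with a constant independent of $b$.

For the second part, take $J=\lfloor\nu/\log^{C_1+1}\nu\rfloor$. Any polynomial in $N$ is then $O(2^{\nu/\log^{C_1}\nu})$, and $J/t\ge(\log N)^{1-1/d}/(\log\log N)^{O(1)}$.
\end{proof}

\section{$1+\eps$ approximation with pruning}\label{sec:ds}

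We return to the data structure problem of~\cite{IKMY}. Suppose that $P\subset\mathbb R^m$ for a fixed $m$, that both metrics in~\eqref{eq:snn} are Euclidean, and that all weights are $1$. Store $P$ in a structure that answers $2$-approximate nearest neighbor queries in time $O(\log n)$~\cite{Arya}. The pruning step of~\cite{IKMY} keeps one label per query. Keeping polynomially many makes it almost lossless.

\begin{corollary}
In this setting, an SNN query whose compatibility graph is a two-dimensional grid can be answered within a factor $1+\eps$ in time $(k/\eps)^{O(m)}\log n+(k/\eps)^{O(m/\eps)}$.
\end{corollary}

\begin{proof}
Let $p_1^*,\dots,p_k^*$ be optimal, with cost $\opt$. Find a $2$-approximate nearest neighbor $\hat p_i$ of each $q_i$, and let $U$ be the cost of this labeling. We have $\dist(\hat p_i,q_i)\le2\,\dist(p_i^*,q_i)$ and $\dist(\hat p_i,p_i^*)\le3\,\dist(p_i^*,q_i)$. All degrees are at most $4$, so $\opt\le U\le14\,\opt$. If $U=0$ we are done.

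Otherwise put $r=\eps U/k$. Cover the ball of radius $U$ around each query by $(k/\eps)^{O(m)}$ balls of radius $r$, and keep a $2$-approximate nearest neighbor of each of their centers. Since $\dist(p_i^*,q_i)\le U$, some kept label is within $3r$ of $p_i^*$. Replacing every $p_i^*$ by such a label raises the cost by at most $3r(k+2|E|)\le15\eps U=O(\eps)\,\opt$. Now apply Theorem~\ref{thm:2d} to the kept labels, and rescale $\eps$.
\end{proof}

\end{document}
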